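\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ldet}{\log\det\nolimits_\zeta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\LIM}{LIM}
\DeclareMathOperator*{\FP}{FP}
\newcommand{\regint}{-\hspace{-1.05em}\int}
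\newcommand{\regsum}{\sideset{}{^{\mathrm{reg}}}\sum}

\begin{document}

\title[Sums of zeta-determinants over the dual of a compact group]
{Regularizing sums of zeta-determinants over the dual of a compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group act on a compact manifold, with or without boundary,
and let $P$ be an invariant self-adjoint elliptic operator with positive
symbol. We prove a joint heat trace expansion for $P$ and the Casimir operator,
with no assumption on the orbits, and show that it contains no logarithms.
In particular the logarithmic terms in the equivariant expansion of Br\"uning
and Heintze always vanish, as conjectured by Richardson.

We deduce that $\ldet P$ is the regularized sum of the log-determinants of the
isotypic components of $P$, plus a regularized integral of one classical heat
coefficient. On closed manifolds of odd dimension this correction is zero.
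The result extends a theorem of Lesch and Vertman from the rotation of a
cylinder to arbitrary compact group actions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and formulation of the results}

Separation of variables splits an operator with symmetries into infinitely many
simpler ones, and one would like to recover its zeta-determinant from theirs.
For cones and for warped products over an interval, determinants have been
computed by continuing the sum of the individual zeta-functions to the origin;
see Bordag, Kirsten and Dowker \cite{BKD}, Spreafico \cite{Spr}, and Fucci and
Kirsten \cite{FK}. If one sums the log-determinants themselves, a discrepancy
appears. Frolov, Sutton and Zelnikov \cite{FSZ} call it the
dimensional-reduction anomaly.

Lesch and Vertman \cite{LV} determined this discrepancy for the operator
$-\partial_x^2-V(x)\partial_\theta^2+W(x)$ on $[0,1]\times\Sph^1$, with $V>0$.
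They showed that its log-determinant is a regularized sum over the Fourier
modes, up to three terms read off from a two-parameter resolvent expansion, and
they expected the method to apply much more widely. Vertman \cite{Ver} extended
the expansion to elliptic boundary problems and pointed out that the method
then covers products with a sphere $\Sph^d$.

In these situations all orbits have the same type, and the modes form a
parameter-elliptic family with smooth coefficients. This fails already for the
rotation of $\Sph^2$. For a general action there is a further obstacle. The heat
trace expansion of a single mode, due to Br\"uning and Heintze \cite{BH}, allows
logarithmic terms, and so leaves open whether the zeta-function of that mode is
regular at the origin. In this article we overcome both difficulties and prove
a summation formula for every compact group action.

\subsection{Invariant operators and their isotypic components}\label{SSSetting}

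Let $M$ be a compact Riemannian manifold of dimension $n\ge1$, possibly with
boundary, and $E\to M$ a Hermitian vector bundle. Let a compact Lie group $G$
act smoothly on both, preserving the metrics. The group need not be connected.

Throughout, $P$ is a self-adjoint realization in $L^2(M,E)$ of a differential
operator of order $2m$ with positive definite principal symbol, and $P$ commutes
with $G$. If $\partial M\neq\emptyset$, its domain is
$\{u\in H^{2m}\mid Bu=0\}$, where $B$ is a system of differential boundary
operators of order less than $2m$. We assume Agmon's condition:
$(P-\lambda,B)$ is elliptic with parameter $\lambda\in\CC\setminus(0,\infty)$,
cf.\ \cite{See}, \cite[Sec.~1.11]{Gil}. Laplace type operators with invariant
Dirichlet or Robin conditions are examples.

The spectrum of $P$ is discrete and bounded below. The isotypic decomposition
of $L^2(M,E)$ gives
\[
 P=\bigoplus_{\pi\in\widehat G}P_\pi .
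\]
We put $\zeta(s,P_\pi)=\sum\mu^{-s}$, summed over the positive eigenvalues of
$P_\pi$ with multiplicity, and $\ldet P_\pi=-\zeta'(0,P_\pi)$; likewise for $P$.
That $\zeta(s,P_\pi)$ is regular at $s=0$ is part of what we prove.

Fix an invariant inner product on the Lie algebra $\mathfrak g$, with
orthonormal basis $(X_a)$. The Casimir operator $C=-\sum X_a^2$ is a differential
operator on $E$, in general not elliptic. On the $\pi$-isotypic component it is a
scalar $c_\pi\ge0$. The character $\chi_\pi$ is an $L^2$-normalized eigenfunction
of the Laplacian $\Delta_G$ with eigenvalue $c_\pi$. By Weyl's law and Sobolev's
inequality on $G$, the number of $\pi$ with $c_\pi\le\Lambda$ grows polynomially
in $\Lambda$, and $d_\pi=\dim\pi$ and each $C^k$-norm of $\chi_\pi$ grow
polynomially in $c_\pi$. The elliptic estimate for $P$, applied to an
eigensection, gives
\begin{equation}\label{EqCmu}
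 c_\pi^m\le \mathrm{const}\cdot(1+|\mu|),\qquad \mu\in\operatorname{spec}P_\pi .
\end{equation}

For $\tau\ge0$ consider $P+\tau C^m$ on the domain of $P$. It is self-adjoint by
\eqref{EqCmu}. The principal symbol of $C^m$ is a nonnegative scalar, and at
$\partial M$ it does not depend on the conormal variable, because the $X_a$ are
tangent to $\partial M$. In Agmon's condition it therefore only shifts $\lambda$
to the left. So $P+\tau C^m$ satisfies the same hypotheses as $P$, and we may put
\begin{equation}\label{EqA}
 A(\tau):=\text{the coefficient of $t^0$ in the expansion of }
 \Tr e^{-t(P+\tau C^m)},\quad t\to0 .
\end{equation}
This is an ordinary heat coefficient: an integral over $M$ and $\partial M$ of
densities computed from finitely many derivatives of the symbols. For Laplace
type $P$, the principal symbol of $P+\tau C$ defines the metric deformation
introduced by Cheeger \cite{Che}.

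\subsection{Regularized sums and integrals}

As in \cite{LV}, $\LIM$ denotes the constant term of an asymptotic expansion in
powers and logarithms, and
\[
 \regint_0^\infty f:=\LIM_{a\to0}\int_a^1f+\LIM_{b\to\infty}\int_1^bf .
\]
We write $\FP$ for the constant term of a Laurent series. Suppose that a
continuous function $a(\tau)$ has expansions in real powers of $\tau$ at $0$ and
at $\infty$. Define $\mathcal Ma(w)=\int_0^\infty\tau^{w-1}a(\tau)\,d\tau$ by
continuing $\int_0^1$ and $\int_1^\infty$ separately. Inspection of single powers
shows that $\mathcal Ma$ has at most simple poles and that
\begin{equation}\label{EqMellinFP}
 \FP_{w=0}\mathcal Ma(w)=\regint_0^\infty a(\tau)\frac{d\tau}{\tau}.
\end{equation}
Both sides vanish if $a$ is constant.

Sharp cutoffs are unsuitable for sums over $\widehat G$: for a two-dimensional
torus they lead to the number of lattice points in a disc. We use Dirichlet
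series instead and put
\begin{equation}\label{EqRegSum}
 \regsum_{\pi\in\widehat G}f(\pi):=\sum_{c_\pi=0}f(\pi)
 +\FP_{w=0}\sum_{c_\pi>0}f(\pi)\,c_\pi^{-w},
\end{equation}
provided that the series converges absolutely for $\re w\gg0$ and continues
meromorphically to $\CC$. This is easily converted to the cutoff sum of
\cite{LV}. Let $G=\Sph^1$ and $c_\lambda=\lambda^2$, and let $f$ be even with
$f(\lambda)=f_1\lambda+f_*\log\lambda+f_0+f_{-1}\lambda^{-1}+O(\lambda^{-2})$ as
$\lambda\to\infty$. Stirling's formula and the behaviour of Riemann's
zeta-function at $-1,0,1$ give
\begin{equation}\label{EqCompare}
 \regsum_{\lambda\in\Z}f(\lambda)
 =\LIM_{N\to\infty}\sum_{\lambda=-N}^Nf(\lambda)-\frac{f_1}{6}-f_0 .
\end{equation}

\subsection{Statement of the main results}

Call a function $f(t,\epsilon)$ on $(0,\infty)^2$ \emph{admissible} if
\begin{equation}\label{EqAdm}
 \tilde f(\rho,\phi):=h^nf(h^{2m},r^{2m}),\qquad
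 (h,r)=(\rho\cos\phi,\rho\sin\phi),
\end{equation}
extends smoothly to $\R_+\times[0,\pi/2]$, where $\R_+=[0,\infty)$. Call it
\emph{rapidly decreasing} if $\tilde f$ and all its derivatives are
$O(\rho^{-\infty})$ as $\rho\to\infty$. We follow the plan of \cite{LV}, which
combines a Fubini theorem with a two-parameter expansion. The Fubini theorem
we need concerns Mellin transforms.

\begin{theorem}[Fubini theorem for finite parts]\label{TFubini}
Let $f$ be admissible and rapidly decreasing, and let
$A_f(\tau)=\LIM_{t\to0}f(t,t\tau)$. The function
\[
 Z(s,w)=\frac1{\Gamma(s)\Gamma(w)}\int_0^\infty\!\!\int_0^\infty
 t^{s-1}\epsilon^{w-1}f(t,\epsilon)\,dt\,d\epsilon,
 \qquad \re s>\frac n{2m},\ \re w>0,
\]
continues meromorphically to $\CC^2$. Its poles lie on the lines
\begin{equation}\label{EqLines}
 2m(s+w)=n-j,\qquad 2ms=n-j,\qquad 2mw=-j\qquad(j\in\N_0),
\end{equation}
and neither $s=0$ nor $w=0$ is a polar line. Moreover $Z(s,0)$ is regular at
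$s=0$, the function $\partial_sZ(0,w)$ has at most a simple pole at $w=0$, and
\begin{equation}\label{EqFubini}
 \frac{d}{ds}\Big|_{s=0}Z(s,0)=\FP_{w=0}\partial_sZ(0,w)
 -\;\regint_0^\infty A_f(\tau)\frac{d\tau}\tau .
\end{equation}
\end{theorem}

Most of the work goes into the second result.

\begin{theorem}\label{TExp}
Let $G$ and $P$ be as in Subsection \textup{\ref{SSSetting}}.
\begin{enumerate}
\item For each $\pi$ the function $h^n\Tr e^{-h^{2m}P_\pi}$ is smooth in
$h\in\R_+$. In particular
\begin{equation}\label{EqNoLog}
 \Tr e^{-tP_\pi}\sim\sum_{j=0}^\infty a_{\pi,j}\,t^{(j-n)/2m},\qquad t\to0 .
\end{equation}
For each $k$, its $C^k$-norm on $[0,1]$ is bounded by a polynomial in $c_\pi$.
\item The function $F(t,\epsilon)=\Tr e^{-tP-\epsilon C^m}$ is admissible.
\end{enumerate}
\end{theorem}

\begin{remark}
For Laplace type operators on closed manifolds, Br\"uning and Heintze \cite{BH}
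proved \eqref{EqNoLog} with additional terms $t^{j/2}\log^kt$. They excluded these
when all orbits have the same dimension and when $G$ is connected of rank one.
Br\"uning and Schr\"oder \cite{BS} excluded them for constant curvature and for
certain warped products. Their vanishing in general is the first part of
Richardson's conjecture \cite[Conjecture 2.5]{Ric}; see also
\cite[Sec.~2]{BR}. Theorem \ref{TExp} proves that part. We make no claim about
the second part, which concerns the parity of the exponents.

Like \cite{BH}, we use resolution of singularities to obtain an expansion which
may contain logarithms. The new step is to regard its coefficients as tempered
distributions in the amplitude and to test them on Hermite functions. There the
integral can be evaluated by the Molien--Weyl formula. The relation between
Hilbert series and invariant spectra of round spheres is well known, see e.g.\
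\cite{LMR}.
\end{remark}

We can now state the summation formula.

\begin{theorem}\label{TMain}
Let $G$ and $P$ be as in Subsection \textup{\ref{SSSetting}}. Every
$\zeta(s,P_\pi)$ is meromorphic on $\CC$ with at most simple poles, and is regular
at $s=0$. The series $\sum_{c_\pi>0}c_\pi^{-w}\ldet P_\pi$ converges absolutely for
$\re w\gg0$ and continues meromorphically to $\CC$, with at most a simple pole at
$w=0$. With $A$ as in \eqref{EqA},
\begin{equation}\label{EqMain}
 \ldet P=\regsum_{\pi\in\widehat G}\ldet P_\pi
 +\;\regint_0^\infty A(\tau)\frac{d\tau}{\tau}.
\end{equation}
If $M$ is closed and $n$ is odd, the last term vanishes.
\end{theorem}

The correction term can be evaluated from the known formulas for heat
coefficients. We do this in the setting of \cite{LV}, using the cutoff sum of
that paper, and in the simplest case with fixed points.

\begin{cor}\label{CExamples}
\textup{(1)} Let $V,W\in C^\infty[0,1]$ be real with $V>0$, let
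$\Delta_\lambda=-\partial_x^2+\lambda^2V+W$, and let
$\Delta=\bigoplus_{\lambda\in\Z}\Delta_\lambda$. At $p\in\{0,1\}$ impose either the
Dirichlet condition, and put $\varepsilon_p=-1$, $S_p=0$, or the condition
$\partial_\nu u+S_pu=0$ with $S_p\in\R$, and put $\varepsilon_p=1$. Here
$\partial_\nu$ is the inward derivative. Then
\begin{align*}
 \ldet\Delta={}&\LIM_{N\to\infty}\sum_{\lambda=-N}^N\ldet\Delta_\lambda\\
 &-\int_0^1\Bigl[\frac{\sqrt V}{6}+\frac{W\log(4V)}{2\sqrt V}
   +\frac{(V')^2}{32V^{5/2}}\Bigl(\log(4V)-\frac83\Bigr)\Bigr]dx\\
 &+\sum_{p=0,1}\Bigl[\frac{S_p\log(4V)}{\sqrt V}-\frac{\varepsilon_p}4\log V
   -\frac{\varepsilon_p\,\partial_\nu V}{8V^{3/2}}\bigl(\log(4V)-2\bigr)\Bigr]_{x=p}.
\end{align*}

\textup{(2)} Let $\Delta$ be the Laplacian of a smooth metric
$dx^2+R(x)^2d\theta^2$, $0\le x\le L$, $\theta\in\R/2\pi\Z$, on $\Sph^2$, and let
$\Delta_\lambda$ be its Fourier components. Then
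\[
 \ldet\Delta=\regsum_{\lambda\in\Z}\ldet\Delta_\lambda
 +\frac16\Bigl(1+\log4+\int_0^LR''\log R\,dx\Bigr).
\]
For the unit round sphere the correction equals $1/2$.
\end{cor}

\begin{remark}
According to \cite{LV}, one of their three correction terms was expressed through
$V$ and $W$ in the diploma thesis of B.~Sauer. The constants in (1) do not quite
agree with the formula printed in the arXiv version of \cite{LV}. Take $V=1$, a
constant $W\ge0$ and Dirichlet conditions. Our correction is
$-\frac16-\frac W2\log4$, and the printed one is
$-\frac16+\frac12+\frac W2(1+\log4)$. They agree after two changes there. The sign
of the term containing $\log z$ has to be reversed, as the Fubini theorem of that
paper requires. Also, a summand $-\zeta(0)$ has to be added in the formula
expressing $\ldet$ through the squared resolvent.
\end{remark}

\section{Polyhomogeneous expansion of the heat trace}

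We first treat an orthogonal representation, and then reduce the general case to
it by the slice theorem. The symbol $\sS$ denotes Schwartz functions; on a closed
orthant they are smooth up to the boundary. We repeatedly continue Mellin
transforms by the identity
\begin{equation}\label{EqParts}
 \int_0^\infty y^{z-1}b(y)\,dy=\frac{(-1)^k}{z(z+1)\cdots(z+k-1)}
 \int_0^\infty y^{z+k-1}b^{(k)}(y)\,dy,\quad b\in\sS(\R_+).
\end{equation}
The poles are simple, and the residue at $z=-j$ is $b^{(j)}(0)/j!$.

\subsection{The linear model}

\begin{lemma}\label{LMonomial}
Let $\alpha\in\N_0^d$. For $b\in\sS(\R_+^{d+1})$ there is an expansion
\begin{equation}\label{EqLogExp}
 \int_{\R_+^d}b(y,y^\alpha/h)\,dy\sim\sum_\beta\sum_{k<d}
 L_{\beta k}(b)\,h^\beta\log^kh,\qquad h\to0 .
\end{equation}
Here $\beta$ runs through a closed discrete subset of $\R_+$ depending only on
$\alpha$, and the $L_{\beta k}$ are continuous linear functionals.
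\end{lemma}

\begin{proof}
Put $\hat b(z)=\int y^{-z\alpha}\xi^{z-1}b(y,\xi)\,dy\,d\xi$ for small $\re z>0$.
By Mellin inversion in $\xi$, the left side of \eqref{EqLogExp} equals
$\frac1{2\pi i}\int_{\re z=c}h^z\hat b(z)\,dz$ for small $c>0$. Applying
\eqref{EqParts} in those $y_i$ for which $\alpha_i>0$, we continue $\hat b$ to
$\re z>0$. Its poles have order at most $d$ and lie at the points $j/\alpha_i$,
$j\in\N$, and its Laurent coefficients are continuous in $b$. Applying
\eqref{EqParts} in $\xi$ as well, we see that $\hat b(z)$ decays rapidly in
vertical strips. Now shift the contour to the right.
\end{proof}

\begin{prop}\label{PModel}
Let a compact Lie group $H$, with Lie algebra $\fh$, act orthogonally on a
Euclidean space $\V$. For $a\in C^\infty(H,\sS(\V\times\V))$ and
$b\in\sS(\fh\times\V\times\V)$ put
\begin{align*}
 I(h;a)&=\int_H\int_\V a\Bigl(\eta,v,\frac{\eta v-v}h\Bigr)dv\,d\eta,\\
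 I^0(h;b)&=\int_\fh\int_\V b\Bigl(X,v,\frac{Xv}h\Bigr)dv\,dX .
\end{align*}
Both functions extend smoothly to $h\in\R_+$, and the maps $a\mapsto I(\cdot\,;a)$
and $b\mapsto I^0(\cdot\,;b)$ are continuous into $C^\infty(\R_+)$.
\end{prop}

Consequently, if the amplitude depends smoothly on parameters, the integral is
jointly smooth in $h\ge0$ and the parameters.

\begin{proof}
We denote the last argument of $a$ and $b$ by $u$. We may assume $\V\ne0$, and for
$I^0$ also $\fh\ne0$, since otherwise the integral does not depend on $h$.

\smallskip\noindent\emph{Step 1. Expansions with continuous coefficients.}
Write $v=y_0\omega$ with $y_0\ge0$ and $\omega$ in the unit sphere $\Sph(\V)$. Then
$\eta v-v=y_0\Psi(\eta,\omega)$, where $\Psi$ is a real analytic map on the compact
real analytic manifold $\Sigma=H\times\Sph(\V)$. A component of $\Sigma$ on which
$\Psi\equiv0$ contributes a constant to $I$, continuous in $a$.

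On the other components we apply Hironaka's theorem, in the form stated in
\cite{Ati}, to $|\Psi|^2$. It says that each point has a neighbourhood $U$ with a
proper analytic map $\varpi:\widetilde U\to U$ from an analytic manifold, which is
an isomorphism over $\{\Psi\ne0\}$, and such that near each point of $\widetilde U$
the function $|\Psi|^2\circ\varpi$ is a monomial times a nowhere vanishing analytic
function, in suitable coordinates $y$ on a cube.

Since $|\Psi|^2\ge0$, the monomial is a square $y^{2\alpha}$. The components of
$\Psi\circ\varpi$ are analytic and $O(|y^\alpha|)$, hence divisible by $y^\alpha$.
Thus $\Psi\circ\varpi=y^\alpha e(y)$ with $e$ analytic and nowhere zero. The
Jacobian of $\varpi$ has no zero in an open orthant of the cube, so its absolute
value is smooth on each closed orthant.

Take finite partitions of unity, first on $\Sigma$ and then on the compact
preimages of the supports, and split the cubes into orthants. The remaining part
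of $I$ becomes a finite sum of integrals as in Lemma \ref{LMonomial}, with monomial
$y_0y^\alpha$ and amplitude
\[
 (y_0,y,\xi)\longmapsto\psi(y)\,y_0^{\dim\V-1}\,
 a\bigl(\eta(y),y_0\omega(y),\pm\xi e(y)\bigr),
\]
where $\psi$ is smooth with compact support. Since $|\omega|=1$ and $|e|$ is bounded
below on $\supp\psi$, this is a Schwartz function depending continuously on $a$.

Hence $I(h;a)$ has an expansion in terms $h^\beta\log^kh$, $\beta\ge0$, whose
coefficients $I_{\beta k}(a)$ are continuous in $a$. The same holds for $I^0$: write
also $X=y_0'\omega'$, and use $\Psi=\omega'\omega$ on $\Sph(\fh)\times\Sph(\V)$ and
the monomial $y_0y_0'y^\alpha$. Call $(\beta,k)$ \emph{exceptional} if $k>0$ or
$\beta\notin\N_0$.

\smallskip\noindent\emph{Step 2. The exceptional coefficients of $I$ vanish.}
Consider amplitudes
\[
 a(\eta,v,u)=\varphi(\eta)\,p(v,u)\,e^{-|v|^2-|u|^2},
\]
where $p$ is a polynomial and $\varphi$ is a representative function, that is, a
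linear combination of matrix coefficients of finite-dimensional representations.
By the Peter--Weyl and Hermite expansions they span a dense subspace of
$C^\infty(H,\sS(\V\times\V))$. By Step 1 it suffices to treat these.

Define $q\in(0,1)$ by $h=q^{-1/2}-q^{1/2}$. Then $q^{1/2}=\sqrt{1+h^2/4}-h/2$ is a
nonconstant holomorphic function of $h$ near $0$. Since $\eta$ is orthogonal, we
have for $u=(\eta v-v)/h$
\[
 |(1-q\eta)v|^2=(1-q)^2|v|^2+q|\eta v-v|^2=qh^2\bigl(|v|^2+|u|^2\bigr).
\]
We substitute
\[
 v=hq^{1/2}(1-q\eta)^{-1}\tilde v,\qquad
 u=q^{1/2}(\eta-1)(1-q\eta)^{-1}\tilde v .
\]
The Gaussian becomes $e^{-|\tilde v|^2}$, and the Jacobian is
$(hq^{1/2})^{\dim\V}\det(1-q\eta)^{-1}>0$. Express $(1-q\eta)^{-1}$ by Cramer's rule
and integrate over $\tilde v$. This writes $I(h;a)$ as a finite sum of terms
\begin{equation}\label{EqMolien}
 h^iq^{j/2}\int_H\frac{\varphi_1(\eta)}{\det(1-q\eta)^k}\,d\eta,
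 \qquad i,j,k\in\N_0,
\end{equation}
with representative functions $\varphi_1$ independent of $h$.

The denominator is a class function, so we may average $\varphi_1$ over
conjugation. It then becomes a finite linear combination of characters. If
$\varphi_1$ is the character of a representation $\V_1$, the Molien--Weyl formula
gives, for the normalized Haar measure,
\[
 \int_H\frac{\varphi_1(\eta)}{\det(1-q\eta)^k}\,d\eta
 =\sum_{l=0}^\infty q^l\dim\bigl(S^l(\V_\CC^{\oplus k})\otimes\V_1\bigr)^H .
\]
By Hilbert's finiteness theorem for compact groups \cite[Ch.~VIII]{Wey}, the algebra
$S(\V_\CC^{\oplus k}\oplus\V_1)^H$ is finitely generated. Hence its part of degree
one in $\V_1$ is a finitely generated graded module over the finitely generated
algebra $S(\V_\CC^{\oplus k})^H$. The series above is the Hilbert series of this
module, so it is a rational function of $q$ by the Hilbert--Serre theorem.

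Thus every term \eqref{EqMolien} is meromorphic in $h$ near $0$. By uniqueness of
asymptotic expansions, $I_{\beta k}(a)=0$ for exceptional $(\beta,k)$.

\smallskip\noindent\emph{Step 3. The exceptional coefficients of $I^0$ vanish.}
Put $J(X)=\int_0^1e^{sX}ds\in\operatorname{End}\V$, so that
\begin{equation}\label{EqJ}
 e^Xv-v=J(X)Xv .
\end{equation}
Let $D_\fh\subset\fh$ be an open ball about $0$ on which $\exp$ is a diffeomorphism
and $J$ is invertible, and write $d\eta=j(X)\,dX$ there. By Step 1 and density we may
assume that $b$ has compact support. Replacing $b(X,v,u)$ by $b(cX,v,u)$ only
rescales $h$ and $I^0$ by constants, so we may assume that $X\in D_\fh$ on $\supp b$.
Then $I^0(h;b)=I(h;a)$ with
\[
 a(e^X,v,u)=j(X)^{-1}\,b\bigl(X,v,J(X)^{-1}u\bigr),
\]
extended by zero, and Step 2 applies.

\smallskip\noindent\emph{Step 4. Smoothness.}
We have $h\partial_hI(h;a)=-I(h;u\cdot\partial_ua)$. So every $(h\partial_h)^kI$ has
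an expansion in nonnegative integer powers of $h$, and integration shows that it is
obtained by termwise differentiation. Therefore
$\partial_h^kI=h^{-k}\prod_{i=0}^{k-1}(h\partial_h-i)I$ has a limit at $h=0$ for each
$k$, and $I$ is smooth on $\R_+$. For fixed $h>0$ the value $I(h;a)$ is continuous in
$a$, so the closed graph theorem gives continuity into $C^\infty(\R_+)$. The same
argument applies to $I^0$.
\end{proof}

\subsection{Reduction to slices}

Let $K_h(x,y)$ be the kernel of $e^{-h^{2m}P}$. We use the classical description of
this kernel, which does not involve the group. It is the outcome of the parametrix
constructions of Seeley \cite{See} and Greiner \cite{Gre}; see also
\cite[Sec.~4.2]{Gru}, and \cite{Gri} for the formulation in rescaled variables in the
case of Laplacians.

\begin{enumerate}
\item[(K1)] $K_h(x,y)$ is smooth for $h>0$. Off the diagonal it extends smoothly to
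$h=0$, where it vanishes to infinite order.
\item[(K2)] Let $U$ be an interior chart over which $E$ is trivialized. For $x,y$ in a
given compact subset of $U$,
\[
 h^nK_h(x,y)=k\Bigl(h;y,\frac{x-y}h\Bigr)
\]
with a matrix-valued $k\in C^\infty(\R_+,\sS(\R^{2n}))$.
\item[(K3)] In a boundary chart, with $x=(x',x_n)$ and $x_n\ge0$, the same holds with
an additional summand
\[
 k^\partial\Bigl(h;y',\frac{x'-y'}h,\frac{x_n}h,\frac{y_n}h\Bigr),\qquad
 k^\partial\in C^\infty\bigl(\R_+,\sS(\R^{2n-2}\times\R_+^2)\bigr).
\]
\end{enumerate}
The Taylor coefficients of $k$ and $k^\partial$ at $h=0$ are the homogeneous terms of
the interior and the boundary parametrix. They are summed by Borel's lemma, and the
remainder, which is flat at $h=0$, is absorbed in $k$.

For a smooth class function $\varphi$ on $G$ put
\begin{equation}\label{EqTheta}
\begin{split}
 \Theta(h;\varphi)&=h^n\int_G\varphi(g)\Tr\bigl(g^{-1}e^{-h^{2m}P}\bigr)dg\\
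 &=h^n\int_M\int_G\varphi(g)\tr\bigl(g^{-1}K_h(gx,x)\bigr)dg\,dx ,
\end{split}
\end{equation}
where $dg$ is the normalized Haar measure.

\begin{lemma}\label{LSlice}
$\Theta(h;\varphi)$ is the sum of a term $\int_G\varphi(g)Q(h,g)\,dg$ with
$Q\in C^\infty(\R_+\times G)$ and of finitely many terms
\begin{equation}\label{EqT}
 T=\int_H\int_\V\int_\fp\psi(Y)\,\varphi(e^Y\eta)\,
 a\Bigl(h,\eta;v,\frac Yh,\frac{\eta v-v}h\Bigr)dY\,dv\,d\eta .
\end{equation}
Here $H\subset G$ is a closed subgroup acting orthogonally on $\V$,
$\fp=\fh^\perp\subset\mathfrak g$, and
$a\in C^\infty(\R_+\times H,\sS(\V\times\fp\times\V))$. Further,
$\psi\in C_c^\infty(D_\fp)$, where $D_\fp\subset\fp$ is a ball about $0$ such that
$(Y,\eta)\mapsto e^Y\eta$ maps $D_\fp\times H$ diffeomorphically onto an open subset
of $G$. None of these data depends on $\varphi$.
\end{lemma}

\begin{proof}
The inner integral in the second line of \eqref{EqTheta} is a $G$-invariant function
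of $x$, because $\varphi$ is a class function and $K_h$ is equivariant. By the slice
theorem, an interior point with stabilizer $H$ has an invariant neighbourhood
$G\times_HD_\V$, where $D_\V$ is a small ball in the normal space $\V$ of the orbit.
The geodesic collar of $\partial M$ is invariant, so a boundary point has an invariant
neighbourhood $(G\times_HD_\V)\times[0,\delta)$, with trivial action on the last
coordinate $x_n$. We insert a finite invariant partition of unity subordinate to such
sets.

Consider an interior piece. The integral of an invariant function over
$G\times_HD_\V$ equals its integral over the slice $D_\V$ against a fixed smooth
density. So $x$ is replaced by a point $v$ in a compact subset of $D_\V$. Choose
$\psi$ equal to $1$ near $0$, and use the function $e^Y\eta\mapsto\psi(Y)$ to split
the integral over $G$. Since $gv=v$ implies $g\in H$, the pair $(gv,v)$ stays away
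from the diagonal in the part weighted with $1-\psi$. By (K1) that part contributes
to $Q$.

In the other part use the chart $(Y,v)\mapsto e^Yv$, and trivialize $E$ over it. For
$g=e^Y\eta$ the points $gv$ and $v$ have coordinates $(Y,\eta v)$ and $(0,v)$. Collect
the densities, the partition function and the matrix of $g^{-1}$ in one smooth
matrix-valued function $c(Y,\eta,v)$. We may take it compactly supported, since only
$Y\in\supp\psi$ matters. By (K2) we obtain \eqref{EqT} with
\[
 a(h,\eta;v,z,u)=\tr\bigl[c(hz,\eta,v)\,k\bigl(h;(0,v),(z,u)\bigr)\bigr].
\]

For a boundary piece the argument is the same, with a further integration over $x_n$.
The points $x$ and $gx$ have the same normal coordinate. By (K3), after substituting
$x_n=h\xi$ in the second summand, we obtain \eqref{EqT} with
\begin{multline*}
 a(h,\eta;v,z,u)=\int_0^\infty\tr\bigl[c(hz,\eta,v,\xi)\,
   k\bigl(h;(0,v,\xi),(z,u,0)\bigr)\bigr]d\xi\\
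 +h\int_0^\infty\tr\bigl[c(hz,\eta,v,h\xi)\,
   k^\partial\bigl(h;(0,v),(z,u),\xi,\xi\bigr)\bigr]d\xi .
\end{multline*}
In both cases derivatives of $c$ produce only polynomial factors in $z$ and $\xi$.
Hence $a$ lies in the stated space.
\end{proof}

\subsection{Proof of Theorem \ref{TExp}}

(1) The substitution $Y=hz$ in \eqref{EqT} gives
\begin{equation}\label{EqTI}
\begin{split}
 T&=h^{\dim\fp}I(h;a_h),\\
 a_h(\eta,v,u)&=\int_\fp\psi(hz)\varphi(e^{hz}\eta)\,a(h,\eta;v,z,u)\,dz .
\end{split}
\end{equation}
The amplitude $a_h$ depends smoothly on $h\in\R_+$. By Proposition \ref{PModel},
$\Theta(\cdot\,;\varphi)$ is smooth on $\R_+$. By the closed graph theorem it depends
continuously on the class function $\varphi\in C^\infty(G)$. So its $C^k$-norm on
$[0,1]$ is bounded by a multiple of some $C^l$-norm of $\varphi$. The formula for the
isotypic projection gives
\[
 \Theta(h;d_\pi\chi_\pi)=h^n\Tr e^{-h^{2m}P_\pi},
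\]
and the $C^l$-norms of $d_\pi\chi_\pi$ grow polynomially in $c_\pi$. This proves (1).

\smallskip
(2) If $G$ is finite, then $C=0$ and (2) follows from (1). Otherwise put
\[
 \kappa_r=\sum_\pi e^{-r^{2m}c_\pi^m}d_\pi\chi_\pi,\qquad\text{so that}\qquad
 h^nF(h^{2m},r^{2m})=\Theta(h;\kappa_r).
\]
Up to a constant factor, $\kappa_r(g)$ is the kernel of $e^{-r^{2m}\Delta_G^m}$ at
$(g,1)$. So (K1) and (K2) apply to it. The manifold $\R_+\times[0,\pi/2]$ in
\eqref{EqAdm} is covered by the two charts
\[
 (h,\sigma_1)\in\R_+^2,\quad r=\sigma_1h,\qquad\text{and}\qquad
 (r,\sigma_2)\in\R_+^2,\quad h=\sigma_2r .
\]
A smooth function of $(h,r)\in\R_+^2$ is smooth in both. We examine the terms of
Lemma \ref{LSlice} for $\varphi=\kappa_r$.

The integrals $\int_Gd_\pi\chi_\pi(g)Q(h,g)\,dg$ and their $h$-derivatives decay
faster than any power of $c_\pi$, locally uniformly in $h$. Hence
$\int_G\kappa_rQ\,dg$ is smooth in $(h,r)\in\R_+^2$.

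In a term \eqref{EqT}, choose $\psi_1\in C_c^\infty(D_\fh)$ equal to $1$ near $0$,
with $D_\fh$ as after \eqref{EqJ}, and regard it as a function on $H$. In the part
weighted with $1-\psi_1$, the element $e^Y\eta$ stays away from $1\in G$. By (K1),
$\psi(Y)(1-\psi_1(\eta))\kappa_r(e^Y\eta)$ is then smooth on $\R_+\times\fp\times H$.
The substitution \eqref{EqTI}, with $r$ as a further parameter, shows that this part
is smooth in $(h,r)\in\R_+^2$.

Let $T_1$ be the part weighted with $\psi_1$. By (K2) in the chart
$(Y,X)\mapsto e^Ye^X$, we have for $X\in\supp\psi_1$
\[
 \psi(Y)\kappa_r(e^Ye^X)=r^{-\dim G}\,\tilde\kappa(r;Y/r,X/r),\qquad
 \tilde\kappa\in C^\infty\bigl(\R_+,\sS(\fp\times\fh)\bigr).
\]
Put $\tilde a(h,X;v,z,u)=\psi_1(X)j(X)\,a(h,e^X;v,z,J(X)u)$. This function is smooth
in $(h,X)$ with values in $\sS(\V\times\fp\times\V)$, and has compact support in $X$.
By \eqref{EqJ},
\[
 T_1=r^{-\dim G}\int_\fh\int_\V\int_\fp
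 \tilde\kappa\Bigl(r;\frac Yr,\frac Xr\Bigr)\,
 \tilde a\Bigl(h,X;v,\frac Yh,\frac{Xv}h\Bigr)dY\,dv\,dX .
\]

In the first chart we replace $(Y,X)$ by $(rY,rX)$ and get
\[
 T_1=\int_\fh\int_\V\int_\fp\tilde\kappa(\sigma_1h;Y,X)\,
 \tilde a(h,\sigma_1hX;v,\sigma_1Y,\sigma_1Xv)\,dY\,dv\,dX .
\]
The integrand and all its derivatives in $(h,\sigma_1)$ decay rapidly in $(Y,X,v)$,
locally uniformly in $(h,\sigma_1)\in\R_+^2$. So $T_1$ is smooth in this chart.

In the second chart we replace $(Y,X)$ by $(hz,rX)$ and get
\begin{align*}
 T_1&=\sigma_2^{\dim\fp}\,I^0(\sigma_2;b_{r,\sigma_2}),\\
 b_{r,\sigma_2}(X,v,u)&=\int_\fp\tilde\kappa(r;\sigma_2z,X)\,
 \tilde a(\sigma_2r,rX;v,z,u)\,dz .
\end{align*}
The first factor of the integrand decays rapidly in $X$, and the second in $(v,z,u)$.
Differentiation costs only polynomial factors in $X$ and $z$. Thus $b_{r,\sigma_2}$ is
smooth in $(r,\sigma_2)\in\R_+^2$ with values in $\sS(\fh\times\V\times\V)$. By
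Proposition \ref{PModel}, $T_1$ is smooth in this chart as well. \qed

\section{Proof of the Fubini theorem and of the summation formula}

\subsection{Proof of Theorem \ref{TFubini}}

In the coordinates \eqref{EqAdm}, the function $\Gamma(s)\Gamma(w)Z(s,w)$ equals
\begin{equation}\label{EqPolar}
 4m^2\int_0^{\pi/2}\!\!\int_0^\infty\rho^{2m(s+w)-n-1}(\cos\phi)^{2ms-n-1}
 (\sin\phi)^{2mw-1}\tilde f(\rho,\phi)\,d\rho\,d\phi .
\end{equation}
Separate the two ends of $[0,\pi/2]$ by a partition of unity. Apply \eqref{EqParts} in
$\rho$, and in $\sin\phi$ or $\cos\phi$ respectively. This continues \eqref{EqPolar} to
$\CC^2$, with at most simple poles along the lines \eqref{EqLines}. Division by
$\Gamma(s)\Gamma(w)$ removes the poles along $s=0$ and $w=0$. Hence
\[
 \Phi(s,w):=(s+w)Z(s,w)=\sum_{j,k\ge0}\Phi_{jk}\,s^jw^k
\]
is holomorphic near the origin.

We compute $\Phi$ on the line $s+w=0$. Let $\tilde f_n(\phi)$ be the coefficient of
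$\rho^n$ in the Taylor series of $\tilde f$ at $\rho=0$. With $\tau=\tan^{2m}\phi$ we
have
\[
 A_f(\tau)=\frac{\tilde f_n(\phi)}{\cos^n\phi},\qquad
 \frac{d\tau}\tau=\frac{2m\,d\phi}{\sin\phi\cos\phi}.
\]
In particular $A_f$ has expansions in powers of $\tau^{1/2m}$ at $0$ and at $\infty$.
The polar part of the $\rho$-integral in \eqref{EqPolar} at $s+w=0$ is
$\tilde f_n(\phi)/(2m(s+w))$. Therefore
\begin{align*}
 \Phi(-w,w)&=\frac{2m}{\Gamma(-w)\Gamma(w)}\int_0^{\pi/2}
 (\cos\phi)^{-2mw-n-1}(\sin\phi)^{2mw-1}\tilde f_n(\phi)\,d\phi\\
 &=-\frac{w\sin\pi w}{\pi}\,\mathcal MA_f(w),
\end{align*}
where the two ends of the integral are continued separately. Now
$\pi^{-1}w\sin\pi w=w^2+O(w^4)$, and $\mathcal MA_f$ has at most a simple pole at $0$.
Comparing the coefficients of $w^0$ and $w^2$ and using \eqref{EqMellinFP}, we find
\begin{equation}\label{EqPhi}
 \Phi_{00}=0,\qquad
 \Phi_{11}-\Phi_{02}-\Phi_{20}=\regint_0^\infty A_f(\tau)\frac{d\tau}\tau .
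\end{equation}
So $Z(s,0)=\Phi(s,0)/s$ is regular at $0$, with derivative $\Phi_{20}$. On the other
axis,
\[
 \partial_sZ(0,w)=\frac{\partial_s\Phi(0,w)}w-\frac{\Phi(0,w)}{w^2}
 =\frac{\Phi_{10}-\Phi_{01}}w+\Phi_{11}-\Phi_{02}+O(w).
\]
Together with \eqref{EqPhi} this proves \eqref{EqFubini}. \qed

\subsection{Proof of Theorem \ref{TMain}}

Let $\vartheta_\pi(t)=\sum e^{-t\mu}$, summed over the positive eigenvalues of $P_\pi$.
For $t\ge1$ each derivative of $\vartheta_\pi$ decays exponentially, uniformly in $\pi$,
since it is dominated by the corresponding sum for $P$. The operator $P$ has only
finitely many nonpositive eigenvalues. So Theorem \ref{TExp}\,(1) shows that
\begin{equation}\label{EqSchwartz}
 h^n\vartheta_\pi(h^{2m})\in\sS(\R_+),\quad
 \text{with each seminorm polynomially bounded in }c_\pi .
\end{equation}
Apply \eqref{EqParts} to
\[
 \zeta(s,P_\pi)=\frac{2m}{\Gamma(s)}\int_0^\infty
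 h^{2ms-n-1}\cdot h^n\vartheta_\pi(h^{2m})\,dh .
\]
It follows that $\zeta(s,P_\pi)$ is meromorphic, with at most simple poles at the
nonzero points among $(n-j)/2m$, $j\in\N_0$. On compact sets avoiding these points it is
polynomially bounded in $c_\pi$. By Cauchy's estimate so is $\ldet P_\pi$.

Now put
\[
 f(t,\epsilon)=\sum_{c_\pi>0}e^{-\epsilon c_\pi^m}\vartheta_\pi(t).
\]
The difference $F-f$ consists of the finitely many traces $\Tr e^{-tP_\pi}$ with
$c_\pi=0$, and of finitely many exponentials $e^{-t\mu-\epsilon c_\pi^m}$ with $\mu\le0$.
Each of these is admissible and contributes a constant to $A(\tau)$. By Theorem
\ref{TExp}\,(2), $f$ is admissible, and
\begin{equation}\label{EqAAf}
 \regint_0^\infty A_f(\tau)\frac{d\tau}\tau=\regint_0^\infty A(\tau)\frac{d\tau}\tau .
\end{equation}
Moreover $f$ is rapidly decreasing. In the region $r\ge1$ this follows from
\eqref{EqSchwartz}, since the positive $c_\pi$ are bounded away from zero. In the region
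$r\le1\le h$ it follows from \eqref{EqCmu}, which bounds
$\partial_t^k\partial_\epsilon^lf$ by a multiple of
$\sum_{\mu>0}(1+\mu)^{k+l}e^{-t\mu}$, summed over the spectrum of $P$.

So Theorem \ref{TFubini} applies. For $\re s>n/2m$ and $\re w>0$, termwise integration
gives
\begin{equation}\label{EqZ}
 Z(s,w)=\sum_{c_\pi>0}c_\pi^{-mw}\,\zeta(s,P_\pi).
\end{equation}
Letting $w\to0$ and then continuing in $s$, we obtain
\[
 Z(s,0)=\zeta(s,P)-\sum_{c_\pi=0}\zeta(s,P_\pi).
\]
On the other hand, let $\re w$ be large. By the polynomial bounds, the series \eqref{EqZ}
converges locally uniformly in the disc $|s|<n+1$ with the poles removed. This set is
connected, so \eqref{EqZ} holds near $s=0$, and
\[
 -\partial_sZ(0,w)=\sum_{c_\pi>0}c_\pi^{-mw}\ldet P_\pi,\qquad \re w\gg0 .
\]
This gives the asserted continuation of the Dirichlet series. The finite part at $0$ is
unchanged when $mw$ is replaced by $w$. Thus \eqref{EqMain} follows from
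\eqref{EqFubini} and \eqref{EqAAf}.

Finally, on a closed manifold of odd dimension the constant heat coefficient of an
elliptic differential operator with positive symbol vanishes \cite[Sec.~1.8]{Gil}. In
that case $A\equiv0$. \qed

\subsection{Proof of Corollary \ref{CExamples}}

Here $G=\R/2\pi\Z$ and $C=-\partial_\theta^2$. On a compact surface consider
$\Delta_g+U$, with a Dirichlet condition or a Robin condition $\partial_\nu u+Su=0$ on
each boundary component. By \cite{BG} its constant heat coefficient is
\begin{equation}\label{EqBG}
 \frac{\chi(M)}6-\frac1{4\pi}\int_MU+\frac1{2\pi}\int_{\text{Robin part}}S .
\end{equation}

(1) Put $R=(V+\tau)^{-1/2}$ and $g=dx^2+R^2d\theta^2$. Then
\[
 R^{-1/2}(\Delta+\tau C)R^{1/2}=\Delta_g+W-\frac{R''}{2R}+\frac{(R')^2}{4R^2},
\]
and a Robin constant $S_p$ becomes $S_p+\partial_\nu R/(2R)$. From \eqref{EqBG} we get
\begin{align*}
 A(\tau)={}&-\int_0^1\Bigl[\frac{W}{2(V+\tau)^{1/2}}
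   +\frac{(V')^2}{32(V+\tau)^{5/2}}\Bigr]dx\\
 &+\sum_{p=0,1}\Bigl[\frac{S_p}{(V+\tau)^{1/2}}
   -\frac{\varepsilon_p\,\partial_\nu V}{8(V+\tau)^{3/2}}\Bigr]_{x=p}.
\end{align*}
For $0<\re w<\beta$ the Mellin transform of $(V+\tau)^{-\beta}$ is
$V^{w-\beta}\Gamma(w)\Gamma(\beta-w)/\Gamma(\beta)$. For
$\beta=\frac12,\frac32,\frac52$ its finite part at $w=0$ is $V^{-\beta}$ times
\[
 \log(4V),\qquad\log(4V)-2,\qquad\log(4V)-\tfrac83,
\]
respectively. By \eqref{EqMellinFP} this evaluates the last term of \eqref{EqMain}.

It remains to pass to the cutoff sum. By \cite{BFK}, for large $\lambda$ the determinant
of $\Delta_\lambda$ is twice the absolute value of the Wronskian of two solutions of
$\Delta_\lambda u=0$, one for each endpoint $p$. Each satisfies the boundary condition at
its endpoint, and is normalized by $\partial_\nu u(p)=1$ in the Dirichlet case and by
$u(p)=1$ otherwise. The Liouville--Green expansion of these solutions gives
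\[
 \ldet\Delta_\lambda=\lambda\int_0^1\sqrt V\,dx
 +\sum_{p=0,1}\frac{\varepsilon_p}2\log\bigl(\lambda\sqrt{V(p)}\bigr)
 +\frac{\mathrm{const}}\lambda+O(\lambda^{-2}).
\]
Now \eqref{EqCompare} supplies the two remaining terms.

\smallskip
(2) The operator $\Delta+\tau C$ is the weighted Laplacian of the smooth metric
$g=dx^2+R^2(1+\tau R^2)^{-1}d\theta^2$ with respect to the measure
$e^{2u}\,\mathrm{dvol}_g$, where $u=\frac14\log(1+\tau R^2)$. Conjugation with $e^u$ turns
it into $\Delta_g+|du|_g^2-\Delta_gu$. By \eqref{EqBG},
\[
 A(\tau)=\frac13-\frac18\int_0^L\frac{\tau^2R^3(R')^2}{(1+\tau R^2)^{5/2}}\,dx .
\]
Let $\mathrm B$ denote the beta function. For $-2<\re w<0$ the Mellin transform of
$A-\frac13$ is
\[
 -\frac{\mathrm B(2+w,\frac12-w)}8\int_0^LR^{-1-2w}(R')^2dx
 =-\frac{\mathrm B(2+w,\frac12-w)}{16\,w}\int_0^LR^{-2w}R''\,dx .
\]
We have $\mathrm B(2+w,\frac12-w)=\frac43\bigl(1+(1+\log4)w\bigr)+O(w^2)$. Smoothness at
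the poles gives $\int_0^LR''\,dx=-2$. Hence the finite part at $w=0$ is
$\frac16\bigl(1+\log4+\int_0^LR''\log R\,dx\bigr)$. For $R=\sin x$ the last integral is
$2-\log4$, and the correction is $1/2$. \qed

\end{document}
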